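\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ke}{\mathcal{K}_e}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[An elementary proof of the $L_p$-Brunn-Minkowski inequality]
{An elementary proof of the $L_p$-Brunn-Minkowski inequality for $p\in[1-\frac{1}{20n^{3/2}},1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Huang, Li and Liu, starting from a local theorem of Kolesnikov and Milman, proved the $L_p$-Brunn-Minkowski inequality for origin-symmetric convex bodies and $p\in(1-c/n^{3/2},1)$. We give a short direct proof, with $c=1/20$. Beyond calculus it uses only John's ellipsoid theorem and Weyl's lemma. It needs no Monge-Amp\`ere equation, no stochastic localization and no local-to-global theorem. The $L_p$ Minkowski inequality and uniqueness in the even $L_p$ Minkowski problem follow in a few lines.
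\end{abstract}

\maketitle

\section{Introduction}

Let $K,L\subset\R^n$ be convex bodies, $n\ge2$, and let $\lambda\in[0,1]$. By the Brunn-Minkowski inequality,
$$V((1-\lambda)K+\lambda L)\ge V(K)^{1-\lambda}V(L)^\lambda .$$
The body on the left has support function $(1-\lambda)h_K+\lambda h_L$. Firey \cite{F} replaced this arithmetic mean by a $p$-mean with $p>1$. For $0<p<1$ the $p$-mean need not be convex, and B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} worked with the largest body lying below it:
$$(1-\lambda)\cdot K+_p\lambda\cdot L:=\bigcap_{v\in S^{n-1}}\Big\{x:\ x\cdot v\le\big((1-\lambda)h_K^p(v)+\lambda h_L^p(v)\big)^{\frac1p}\Big\}.$$
They conjectured that on the class $\Ke$ of origin-symmetric convex bodies the volume bound survives all the way down to the logarithmic case $p=0$, and they proved this for $n=2$. The first result with $p<1$ valid for all of $\Ke$ in every dimension was the following.

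\begin{theorem}[\cite{CHLL} Chen, Huang, Li, Liu]\label{known}
There is a universal constant $c>0$ such that, for $p\in(1-c/n^{3/2},1)$, $K,L\in\Ke$ and $\lambda\in[0,1]$,
\begin{equation}\label{mult}
V\big((1-\lambda)\cdot K+_p\lambda\cdot L\big)\ge V(K)^{1-\lambda}V(L)^\lambda .
\end{equation}
\end{theorem}

The original proof has three layers. Lee and Vempala \cite{LV} bounded the Poincar\'e constant of an isotropic convex body by stochastic localization. Kolesnikov and Milman \cite{KM} combined this bound with Reilly's formula to get a local form of \eqref{mult} for smooth bodies. Finally, \cite{CHLL} made it global by a continuity method for the $L_p$ Minkowski problem, which relies on Caffarelli's regularity theory, degree theory and the uniqueness theorem of Brendle, Choi and Daskalopoulos. Putterman \cite{P} later replaced the third layer by an analysis of strongly isomorphic polytopes.

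A recent preprint of OpenAI \cite{O} proves the whole conjecture; see also \cite{HZ,LSX}. That result is much stronger than Theorem \ref{known}. Its proof constructs a smooth moment map from a Monge-Amp\`ere equation, and then establishes a density theorem for a fourth order operator and a tensor estimate in moment coordinates.

Our purpose is to show that Theorem \ref{known} needs none of this machinery. The proof below quotes two textbook facts, John's theorem and Weyl's lemma, and is otherwise integration by parts. It also gives an explicit constant. Throughout, let
$$p_0:=1-\frac{1}{20\,n^{3/2}} .$$

\begin{theorem}[$L_p$-Brunn-Minkowski inequality]\label{bm}
Let $p\in[p_0,1)$, $K,L\in\Ke$ and $\lambda\in[0,1]$. Then \eqref{mult} holds, and moreover
\begin{equation}\label{add}
V\big((1-\lambda)\cdot K+_p\lambda\cdot L\big)^{\frac pn}\ge(1-\lambda)V(K)^{\frac pn}+\lambda V(L)^{\frac pn}.
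\end{equation}
\end{theorem}

Write $S_K$ for the surface area measure of $K$, and $d\bar V_K=h_K\,dS_K/(nV(K))$ for its cone volume probability measure. In \cite{CHLL}, versions of the next two theorems are steps towards \eqref{mult}. Here they are consequences of it.

\begin{theorem}[$L_p$ Minkowski inequality]\label{mink}
Let $p\in[p_0,1)$ and $K,L\in\Ke$. Then
\begin{equation}\label{lpm}
\Big(\int_{S^{n-1}}\Big(\frac{h_L}{h_K}\Big)^p d\bar V_K\Big)^{\frac1p}\ge\Big(\frac{V(L)}{V(K)}\Big)^{\frac1n}.
\end{equation}
When $p>p_0$, equality holds exactly when $L$ is a dilate of $K$.
\end{theorem}

\begin{theorem}[Uniqueness for the $L_p$ Minkowski problem]\label{uniq}
Let $p\in(p_0,1)$. A body $K\in\Ke$ is determined by the measure $h_K^{1-p}dS_K$. If $f$ is even, positive and continuous on $S^{n-1}$, the equation $h_K^{1-p}dS_K=f\,dx$ has exactly one solution in $\Ke$.
\end{theorem}

\begin{remark}
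Several ingredients are borrowed. The smoothing of a polytope by a sum of high even powers, which reduces the problem to a variance bound, is taken from \cite[Section 2]{O}. Applying a Poincar\'e inequality to the odd derivatives in Bochner's formula is the method of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}. The closest earlier argument is that of \cite{KM}, and Lemma \ref{key} is a version without boundary of their trace estimate. Lemma \ref{lich} is Klartag's improved Lichnerowicz inequality \cite[Theorem 1.3]{K}; we include his argument in a dual form that needs no eigenfunctions.

The observation that makes the proof elementary is Lemma \ref{position}. In a position halfway between John's position and the isotropic one, a single Gaussian factor does the work of stochastic localization. The factor is removed again as in the perturbation argument of Holley and Stroock \cite{HS}. We make no claim about $p=0$.
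\end{remark}

Theorem \ref{bm} is proved in Section 2. Section 3 derives Theorems \ref{mink} and \ref{uniq} from it by standard arguments.

\section{Proof of Theorem \ref{bm}}

The argument has four steps.
\begin{itemize}
\item[1.] We write the variance as a supremum over test functions, and deduce a Poincar\'e inequality for uniformly convex potentials (Lemmas \ref{dual} and \ref{lich}).
\item[2.] For a sum $\Phi$ of $q$-th powers of linear forms, we choose coordinates in which odd functions satisfy a Poincar\'e type inequality with constant $O(\sqrt n)$ (Lemma \ref{position}).
\item[3.] One integration by parts, costing a factor $O(n)$, then compares the two terms of Bochner's formula (Lemma \ref{key}).
\item[4.] This comparison makes $\int e^{-\Phi}$ log-concave along the $L_p$ interpolation (Lemma \ref{concave}). The theorem follows as $q\to\infty$.
\end{itemize}

Let $\Phi$ be a smooth function on $\R^n$ with $\int e^{-\Phi}dx<\infty$, and let $\mu$ be the probability measure proportional to $e^{-\Phi}dx$. Put $\cL u=\Delta u-\nabla\Phi\cdot\nabla u$. If $f,u$ are smooth and one of them has compact support, then
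\begin{equation}\label{parts}
\int f\,\cL u\,d\mu=-\int\nabla f\cdot\nabla u\,d\mu .
\end{equation}
Since $\partial_i\cL u=\cL\partial_iu-\sum_j\Phi_{ij}\partial_ju$, two applications of \eqref{parts} give Bochner's formula
\begin{equation}\label{bochner}
\int(\cL u)^2d\mu=\int\Big(|D^2u|^2+D^2\Phi(\nabla u,\nabla u)\Big)d\mu,\qquad u\in C_c^\infty(\R^n),
\end{equation}
where $|D^2u|^2=\sum_i|\nabla\partial_iu|^2$. The first lemma is standard.

\begin{lemma}\label{dual}
For every smooth $f\in L^2(\mu)$,
$$\Var_\mu f=\sup_{u\in C_c^\infty(\R^n)}\int\Big(2\nabla f\cdot\nabla u-(\cL u)^2\Big)d\mu .$$
If $\Phi$ and $f$ are even, the supremum may be restricted to even $u$.
\end{lemma}

\begin{proof}
Assume $\int f\,d\mu=0$. By \eqref{parts} the integral equals $\|f\|^2-\|f+\cL u\|^2$, with norms in $L^2(\mu)$. So it is enough to show that any $g\in L^2(\mu)$ orthogonal to all the functions $\cL u$ is constant.

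Such a $g$ solves $\operatorname{div}(e^{-\Phi}\nabla g)=0$ in the sense of distributions. By Weyl's lemma, distributional solutions of a linear elliptic equation with smooth coefficients are smooth. Thus $g$ is smooth and $\cL g=0$. For $\eta\in C_c^\infty(\R^n)$, \eqref{parts} gives
$$\int|\nabla(\eta g)|^2d\mu=\int\Big(g^2|\nabla\eta|^2+\nabla g\cdot\nabla(\eta^2g)\Big)d\mu=\int g^2|\nabla\eta|^2d\mu .$$
Take $\eta=1$ on the ball of radius $R$, with $|\nabla\eta|\le1/R$, and let $R\to\infty$. We get $\nabla g=0$.

If $\Phi$ and $f$ are even, replacing $u$ by its even part replaces $f+\cL u$ by its even part, whose norm is no larger.
\end{proof}

\begin{lemma}[\cite{K} Klartag]\label{lich}
Let $a,b>0$. Suppose that $D^2\Phi\ge aI$ and that $\int(x\cdot\theta)^2d\mu\le b$ for all unit vectors $\theta$. Then
$$\Var_\mu f\le\sqrt{b/a}\int|\nabla f|^2d\mu,\qquad f\in C_c^\infty(\R^n).$$
\end{lemma}

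\begin{proof}
Let $\gamma\ge0$ be the largest number such that $\gamma\Var_\mu f\le\int|\nabla f|^2d\mu$ for all $f\in C_c^\infty(\R^n)$. For $u\in C_c^\infty(\R^n)$ we have $\int\theta\cdot\nabla u\,d\mu=-\int(x\cdot\theta)\cL u\,d\mu$, so $|\int\nabla u\,d\mu|^2\le b\int(\cL u)^2d\mu$. Applying the definition of $\gamma$ to each $\partial_iu$ in \eqref{bochner}, we obtain
$$\int(\cL u)^2d\mu\ge(\gamma+a)\int|\nabla u|^2d\mu-\gamma b\int(\cL u)^2d\mu .$$
That is, $\int(\cL u)^2d\mu\ge\gamma'\int|\nabla u|^2d\mu$ with $\gamma'=(\gamma+a)/(1+\gamma b)>0$. Since $2\nabla f\cdot\nabla u-\gamma'|\nabla u|^2\le|\nabla f|^2/\gamma'$, Lemma \ref{dual} yields $\gamma'\Var_\mu f\le\int|\nabla f|^2d\mu$. Hence $\gamma'\le\gamma$, which means $a\le\gamma^2b$.
\end{proof}

From now on, $q\ge4n$ is an even integer, $\ell_1,\dots,\ell_m$ are linear forms spanning the dual of $\R^n$, and
$$\Phi=\sum_{i=1}^m\ell_i^q,\qquad N=\Phi^{1/q}.$$
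Then $N$ is a norm, $\Phi$ is an even convex polynomial, and $x\cdot\nabla\Phi=qN^q$.

\begin{lemma}\label{position}
After a linear change of coordinates, we have
\begin{equation}\label{radii}
N(x)^2\le|x|^2\le2nN(x)^2,\qquad x\in\R^n,
\end{equation}
and every odd $f\in C_c^\infty(\R^n)$ satisfies
\begin{equation}\label{poincare}
\int_{\{N\le1\}}f^2d\mu\le2\sqrt{en}\int|\nabla f|^2d\mu .
\end{equation}
\end{lemma}

\begin{proof}
By John's theorem \cite{J}, there is a positive definite quadratic form $Q(x)=A^{-1}x\cdot x$ with $N^2\le Q\le nN^2$. Let $\Psi=\Phi+Q/(2n)$, and let $\nu$ be the probability measure proportional to $e^{-\Psi}dx$. Integrating the divergence of $e^{-\Psi}x$ gives $\int(qN^q+Q/n)\,d\nu=n$. Hence $\int N^qd\nu\le1$, and so $\int N^2d\nu\le1$.

Let $C=\int x\otimes x\,d\nu$. A change of coordinates $x\mapsto Tx$ turns $A$ and $C$ into $TAT^{\mathsf T}$ and $TCT^{\mathsf T}$. We may therefore assume that
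$$A+C=2I .$$
Then $A\le2I$, so $|x|^2\le2Q(x)\le2nN(x)^2$. If a vector $\theta$ satisfies $|\theta\cdot x|\le N(x)$ for all $x$, then
$$2|\theta|^2=A\theta\cdot\theta+C\theta\cdot\theta=\max_{Q(x)\le1}(\theta\cdot x)^2+\int(\theta\cdot x)^2d\nu\le2 .$$
As $N(x)$ is the maximum of $\theta\cdot x$ over such $\theta$, we get $N(x)\le|x|$. This proves \eqref{radii}.

Next, $D^2\Psi\ge A^{-1}/n\ge I/(2n)$ and $C\le2I$. An odd $f$ has mean zero with respect to $\nu$, so Lemma \ref{lich}, applied to $\Psi$, gives
$$\int f^2e^{-Q/(2n)}d\mu\le2\sqrt n\int|\nabla f|^2e^{-Q/(2n)}d\mu .$$
The factor $e^{-Q/(2n)}$ is at most $1$ everywhere and at least $e^{-1/2}$ on $\{N\le1\}$. This proves \eqref{poincare}.
\end{proof}

The next estimate says that, for even $u$, the first term in Bochner's formula is at least a definite fraction of the second.

\begin{lemma}\label{key}
In the coordinates of Lemma \ref{position}, every even $u\in C_c^\infty(\R^n)$ satisfies
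$$\frac1{q-1}\int D^2\Phi(\nabla u,\nabla u)\,d\mu\le18\,n^{3/2}\int|D^2u|^2d\mu .$$
\end{lemma}

\begin{proof}
By H\"older's inequality and $N(\xi)\le|\xi|$, at each point $x$ we have
\begin{equation}\label{holder}
\frac{D^2\Phi(\xi,\xi)}{q-1}=q\sum_i\ell_i(x)^{q-2}\ell_i(\xi)^2\le qN(x)^{q-2}|\xi|^2 .
\end{equation}
Integrating the divergence of $|\nabla u|^2e^{-\Phi}x$, we find
\begin{align*}
\int(qN^q-n)|\nabla u|^2d\mu&=2\int D^2u(x,\nabla u)\,d\mu\\
&\le\int\Big(2|D^2u|^2+\tfrac12|x|^2|\nabla u|^2\Big)d\mu .
\end{align*}
In view of \eqref{radii}, the function $w:=qN^q-n-nN^2$ thus satisfies
\begin{equation}\label{radial}
\int w|\nabla u|^2d\mu\le2\int|D^2u|^2d\mu .
\end{equation}
We also have the pointwise bound
\begin{equation}\label{pointwise}
qN^{q-2}\le2w+(4n+2)\mathbf 1_{\{N\le1\}} .
\end{equation}
Indeed, where $N>1$ we have $2w\ge(2q-4n)N^q\ge qN^{q-2}$. Where $N\le1$, Young's inequality gives $qN^{q-2}\le(q-2)N^q+2$, while $2w+4n\ge2qN^q$.

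Multiply \eqref{pointwise} by $|\nabla u|^2$ and integrate. Using \eqref{radial}, and \eqref{poincare} for the odd functions $\partial_iu$, we get
$$\int qN^{q-2}|\nabla u|^2d\mu\le\big(4+2(4n+2)\sqrt{en}\,\big)\int|D^2u|^2d\mu .$$
For $n\ge2$ the constant is at most $(\sqrt2+10\sqrt e)\,n^{3/2}<18\,n^{3/2}$. Together with \eqref{holder}, this proves the lemma.
\end{proof}

We now let the linear forms move.

\begin{lemma}\label{concave}
Let $p\in[p_0,1)$, and let $q\ge180\,n^{3/2}$ be an even integer. Suppose that $v_1,\dots,v_m$ span $\R^n$, and that $h_1,\dots,h_m$ are positive functions on $[0,1]$ with each $h_i^p$ affine. Put
$$\Phi_t(x)=\sum_{i=1}^m\Big(\frac{x\cdot v_i}{h_i(t)}\Big)^q,\qquad Z_q(t)=\int_{\R^n}e^{-\Phi_t}dx .$$
Then $\log Z_q$ is concave on $[0,1]$.
\end{lemma}

\begin{proof}
Dots denote derivatives in $t$. The polynomials $\Phi_t$ are bounded below by a fixed positive multiple of $|x|^q$, so we may differentiate under the integral sign. Fix $t$, and write $\Phi=\Phi_t$ and $\ell_i(x)=x\cdot v_i/h_i(t)$. Then
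\begin{equation}\label{second}
(\log Z_q)''(t)=\Var_\mu\dot\Phi-\int\ddot\Phi\,d\mu .
\end{equation}
Let $\alpha_i=\dot h_i/h_i$. Since $h_i^p$ is affine, $\dot\alpha_i=-p\alpha_i^2$, and therefore
$$\dot\Phi=-q\sum_i\alpha_i\ell_i^q,\qquad\ddot\Phi=q(q+p)\sum_i\alpha_i^2\ell_i^q .$$
The right side of \eqref{second} does not depend on the choice of linear coordinates, so we use those of Lemma \ref{position}. For $x,\xi\in\R^n$,
$$-2q\alpha_i\ell_i(x)\ell_i(\xi)\le(q+p)\alpha_i^2\ell_i(x)^2+\frac{q^2}{q+p}\ell_i(\xi)^2 .$$
Here $q^2/(q+p)=q-1+\delta$, where
$$0<\delta=1-p+\frac{p^2}{q+p}\le\frac1{20\,n^{3/2}}+\frac1{180\,n^{3/2}}=\frac1{18\,n^{3/2}} .$$
Multiplying by $q\ell_i(x)^{q-2}\ge0$ and summing over $i$, we obtain
$$2\nabla\dot\Phi\cdot\xi\le\ddot\Phi+\Big(1+\frac\delta{q-1}\Big)D^2\Phi(\xi,\xi).$$
Take $\xi=\nabla u(x)$, with $u\in C_c^\infty(\R^n)$ even. By \eqref{bochner} and Lemma \ref{key},
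\begin{align*}
&\int\Big(2\nabla\dot\Phi\cdot\nabla u-(\cL u)^2\Big)d\mu\\
&\qquad\le\int\Big(\ddot\Phi+\frac\delta{q-1}D^2\Phi(\nabla u,\nabla u)-|D^2u|^2\Big)d\mu\le\int\ddot\Phi\,d\mu .
\end{align*}
Since $\dot\Phi$ is an even polynomial, Lemma \ref{dual} gives $\Var_\mu\dot\Phi\le\int\ddot\Phi\,d\mu$. Hence \eqref{second} is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bm}]
Let $v_1,v_2,\dots$ be a dense sequence in $S^{n-1}$ that begins with a basis of $\R^n$. For $m\ge n$ and $t\in[0,1]$, set
\begin{gather*}
h_i(t)=\big((1-t)h_K^p(v_i)+th_L^p(v_i)\big)^{1/p},\\
P_m(t)=\{x:\ |x\cdot v_i|\le h_i(t)\text{ for }1\le i\le m\}.
\end{gather*}
In the notation of Lemma \ref{concave}, homogeneity gives
$$Z_q(t)=\Gamma(1+n/q)\,V(\{\Phi_t\le1\}),$$
and clearly $m^{-1/q}P_m(t)\subset\{\Phi_t\le1\}\subset P_m(t)$. So $Z_q(t)\to V(P_m(t))$ as $q\to\infty$, and Lemma \ref{concave} implies
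$$V(P_m(\lambda))\ge V(P_m(0))^{1-\lambda}V(P_m(1))^\lambda\ge V(K)^{1-\lambda}V(L)^\lambda .$$
Because $h_K$ and $h_L$ are even and continuous, the bounded sets $P_m(\lambda)$ decrease to $(1-\lambda)\cdot K+_p\lambda\cdot L$ as $m\to\infty$. This proves \eqref{mult}.

For \eqref{add}, write $K=aK'$ and $L=bL'$ with $a,b>0$ and $V(K')=V(L')=1$. Let $r=((1-\lambda)a^p+\lambda b^p)^{1/p}$ and $\lambda'=\lambda b^p/r^p$. Then
$$(1-\lambda)\cdot K+_p\lambda\cdot L=r\big((1-\lambda')\cdot K'+_p\lambda'\cdot L'\big),$$
and by \eqref{mult} this body has volume at least $r^n$.
\end{proof}

\section{Proof of Theorems \ref{mink} and \ref{uniq}}

The deductions in this section are of a familiar kind; compare \cite[Section 3]{BLYZ}. We use Minkowski's first inequality \cite[Theorem 7.2.1]{Sch}. It states that \eqref{lpm} holds for $p=1$, with equality only if $K$ and $L$ are homothetic.

\begin{proof}[Proof of Theorem \ref{mink}]
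By scaling, assume $V(K)=V(L)=1$. Let $\rho=h_L/h_K$ and $K_t=(1-t)\cdot K+_pt\cdot L$. Theorem \ref{bm} and Minkowski's first inequality give, for $t\in[0,1]$,
$$1\le V(K_t)^{\frac1n}\le\int\frac{h_{K_t}}{h_K}\,d\bar V_K\le\int\big(1+t(\rho^p-1)\big)^{\frac1p}d\bar V_K .$$
The right side equals $1$ at $t=0$, so its derivative there is nonnegative. This says $\int\rho^pd\bar V_K\ge1$, which is \eqref{lpm}.

Suppose that equality holds for some $p>p_0$. Applying \eqref{lpm} with exponent $p_0$, we get
$$1\le\|\rho\|_{L^{p_0}(\bar V_K)}\le\|\rho\|_{L^p(\bar V_K)}=1 .$$
By the equality case of Jensen's inequality, $\rho=1$ almost everywhere with respect to $\bar V_K$. Thus Minkowski's first inequality is an equality, and $K,L$ are homothetic. Being origin-symmetric and of equal volume, they coincide. Conversely, dilates clearly give equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
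Suppose that $K,L\in\Ke$ satisfy $h_K^{1-p}dS_K=h_L^{1-p}dS_L$, and label them so that $s:=V(L)/V(K)\le1$. The integral in \eqref{lpm} then equals $s$, so $s^{1/p}\ge s^{1/n}$. As $p<n$, this forces $s=1$ and equality in \eqref{lpm}. By Theorem \ref{mink}, $K=L$.

Existence is well known, and we recall the variational argument. Minimize $\int h_M^pf\,dx$ over $M\in\Ke$ with $V(M)=1$. Since $h_M(x)\ge|x\cdot y|$ for all $y\in M$, minimizing sequences are bounded, and Blaschke's selection theorem provides a minimizer $M$. For an even continuous $g$ and small $|t|$, let
$$M_t=\{y:\ x\cdot y\le h_M(x)+tg(x)\text{ for all }x\in S^{n-1}\}.$$
Aleksandrov's lemma \cite[Lemma 7.5.3]{Sch} states that $\frac d{dt}V(M_t)|_{t=0}=\int g\,dS_M$. Because $h_{M_t}\le h_M+tg$, the function
$$t\mapsto V(M_t)^{-\frac pn}\int_{S^{n-1}}(h_M+tg)^pf\,dx$$
is smallest at $t=0$. Its derivative vanishes there for every such $g$, so the even measure $h_M^{1-p}dS_M$ is a positive multiple of $f\,dx$. This measure is homogeneous of degree $n-p\ne0$ in $M$, and hence a dilate of $M$ solves the equation.
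\end{proof}

\begin{thebibliography}{99}

\bibitem{BLYZ}
K. J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang, The log-Brunn-Minkowski inequality,
\emph{Adv. Math.} 231 (2012), 1974--1997.

\bibitem{CHLL}
S. Chen, Y. Huang, Q.-R. Li, J. Liu, The $L_p$-Brunn-Minkowski inequality for $p<1$,
\emph{Adv. Math.} 368 (2020), 107166; arXiv:1811.10181.

\bibitem{CFM}
D. Cordero-Erausquin, M. Fradelizi, B. Maurey, The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems,
\emph{J. Funct. Anal.} 214 (2004), 410--427.

\bibitem{F}
W. J. Firey, $p$-means of convex bodies,
\emph{Math. Scand.} 10 (1962), 17--24.

\bibitem{HZ}
B.-X. Han, Z.-N. Zhu, The coupled Bochner method in optimal transport,
arXiv:2611.40681.

\bibitem{HS}
R. Holley, D. Stroock, Logarithmic Sobolev inequalities and stochastic Ising models,
\emph{J. Statist. Phys.} 46 (1987), 1159--1194.

\bibitem{J}
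F. John, Extremum problems with inequalities as subsidiary conditions,
in \emph{Studies and Essays Presented to R. Courant on his 60th Birthday}, Interscience, New York, 1948, 187--204.

\bibitem{K}
B. Klartag, Logarithmic bounds for isoperimetry and slices of convex sets,
\emph{Ars Inven. Anal.} (2023), Paper No. 4; arXiv:2303.14938.

\bibitem{KM}
A. V. Kolesnikov, E. Milman, Local $L^p$-Brunn-Minkowski inequalities for $p<1$,
\emph{Mem. Amer. Math. Soc.} 277 (2022), no. 1360; arXiv:1711.01089.

\bibitem{LV}
Y. T. Lee, S. S. Vempala, Eldan's stochastic localization and the KLS conjecture: isoperimetry, concentration and mixing,
\emph{Ann. of Math.} (2) 199 (2024), 1043--1092.

\bibitem{LSX}
Y. Liu, Q. Sun, G. Xiong, The centered logarithmic Brunn-Minkowski inequality,
arXiv:2610.10152.

\bibitem{O}
OpenAI, The logarithmic Brunn-Minkowski conjecture,
preprint, September 23, 2026, \url{https://github.com/openai/math}.

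\bibitem{P}
E. Putterman, Equivalence of the local and global versions of the $L^p$-Brunn-Minkowski inequality,
\emph{J. Funct. Anal.} 280 (2021), 108956; arXiv:1909.03729.

\bibitem{Sch}
R. Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory}, second expanded edition,
Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
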